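# Multi-Particle Anderson Localisation: A Sub-Exponential Bound on the Disorder Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chulaevsky and Suhov proved that $N$ interacting particles on $\mathbb Z^d$ in an IID potential are localised once the disorder exceeds a threshold $g^*(N)$, and asked how $g^*$ grows with $N$. We prove, in every dimension and under the same hypotheses, that
$$g^*(N)\le \exp\big(C\sqrt{N\ln N}\,\big).$$
Thus a fixed large disorder $g$ localises up to $c(\ln|g|)^2/\ln\ln|g|$ particles, at all energies and for all times. Throughout this range the eigenfunctions decay at a rate proportional to $\ln|g|$ and independent of $N$.

The proof uses a multi-scale analysis (MSA) with no induction on the number of particles, which can be started at a scale polynomial in $N$. Its initial estimate comes from a normal form of order proportional to $\ln|g|$.

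## 1. Introduction and the main result

Chulaevsky and Suhov [CS09] and Aizenman and Warzel [AW09] showed that a sufficiently strong random potential localises any fixed number $N$ of lattice particles with a short-range interaction. Further proofs and refinements appear in [KN13], [CS14] and [BM20]. The required disorder $g^*(N)$ depends on $N$, and [CS09] (Remark 1 after Theorem 1.1) singles out its growth as the important question. This growth measures how far few-body localisation extends towards the many-body problem.

The existing proofs pay for large $N$ twice. They start from a sum over the configurations in a box, whose number is exponential in $N$. They then use an induction on $N$, in which the estimates deteriorate at each step; [AW09] notes that the resulting localisation length worsens rapidly. We know of no earlier sub-exponential bound on $g^*(N)$. Estimates uniform in $N$ are available for the random XXZ chain in a fixed energy interval [EK26], where the energy limits the number of clusters. No such restriction is made here.

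A configuration of $n$ particles is a point $\mathbf x=(x_1,\dots,x_n)\in\mathbb Z^{nd}$, with support $\Pi\mathbf x=\{x_1,\dots,x_n\}\subset\mathbb Z^d$. Distances refer to the sup-norm $\|\cdot\|$, and $d_H(\mathbf x,\mathbf y)$ is the Hausdorff distance between $\Pi\mathbf x$ and $\Pi\mathbf y$. We write $\mathbf y\sim\mathbf x$ if $\mathbf y$ arises from $\mathbf x$ by moving one particle to one of its $2d$ nearest neighbours. The Hamiltonian on $\ell_2(\mathbb Z^{nd})$ is
$$
\mathbf H^{(n)}\phi(\mathbf x)=\sum_{\mathbf y\sim\mathbf x}\phi(\mathbf y)+\Big[\sum_{i<j}\Phi(x_i,x_j)+g\sum_{j=1}^nV(x_j;\omega)\Big]\phi(\mathbf x).\tag{1.1}
$$
(In [CS09] neighbours are defined through the sup-norm, but the tensor decomposition used there requires the usual kinetic term above.)

The variables $V(x)$, $x\in\mathbb Z^d$, are real and IID. For some $A\in(0,1]$ and $C_V<\infty$,
$$
\mathbb P\{V(x)\in[a,a+\epsilon]\}\le C_V\epsilon^A,\qquad a\in\mathbb R,\ 0<\epsilon\le1.\tag{1.2}
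$$
Neither a density nor a moment is assumed. The interaction $\Phi$ is real, bounded and symmetric, and for some integer $r_0\ge1$,
$$
\Phi(x,x')=0\quad\text{if }\|x-x'\|>r_0.\tag{1.3}
$$
The eigenfunction correlator is
$$Q(\mathbf x,\mathbf y)=\sup_{|f|\le1}|\langle\delta_{\mathbf x},f(\mathbf H^{(n)})\delta_{\mathbf y}\rangle|\le1,$$
the supremum being over Borel functions. It bounds the propagator $e^{-it\mathbf H^{(n)}}$ at all times.

**Theorem 1.1.** *Assume (1.2) and (1.3). There exist $c\in(0,1)$ and $g_0<\infty$, depending only on $d,r_0,\sup|\Phi|,A,C_V$, with the following property. Let*
$$
|g|\ge g_0,\qquad N\le c\,\frac{(\ln|g|)^2}{\ln\ln|g|},\tag{1.4}
$$
*and put $m=\ln|g|/(240\,r_0)$ and $L_0=(\ln|g|)^{200}$.*

(A) *With probability one, $\mathbf H^{(N)}$ has pure point spectrum, and every eigenfunction satisfies $|\Psi(\mathbf x)|\le C(\Psi)\,e^{-m\|\mathbf x\|}$.*

(B) *For every $\mathbf x\in\mathbb Z^{Nd}$ and every integer $L\ge L_0$,*
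$$
\mathbb P\Big\{\sum_{\mathbf y:\ d_H(\mathbf x,\mathbf y)\ge L}Q(\mathbf x,\mathbf y)^2>e^{-mL}\Big\}\le\exp(-L^{1/6}).
$$

*In particular, there is a constant $C$ such that* (A) *and* (B) *hold whenever $N\ge2$ and $|g|\ge\exp(C\sqrt{N\ln N})$.*

**Remarks. 1.** The operator (1.1) commutes with permutations of the particles. The theorem therefore covers bosons and fermions, with or without spin, and in particular the disordered Hubbard model.

**2.** Neither the mass $m$ nor the bound in (B) depends on $N$. With high probability, the cloud of particles stays forever within a distance polylogarithmic in $|g|$ of its initial position.

**3.** We prove no lower bound on $g^*(N)$. We expect $\sqrt{N\ln N}$ to be the true order of $\ln g^*(N)$ for $d\ge3$ and generic $\Phi$, for the following reason, which is only heuristic. The $N!$ configurations with a given support of size $N$ have the same potential energy. Exchange processes broaden them into a narrow band with level spacing $e^{-\mathrm{const}\,N\ln N}$, which can act as a bath (cf. [PA18]). Among the exponentially many connected rearrangements made of $k$ jumps, some fit into this band once $k$ is of order $\ln|g|$. Their amplitudes, of order $|g|^{-k}$, exceed the level spacing when $N\ln N\gg(\ln|g|)^2$.

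Replacing $V$ by $-V$ if necessary, we assume from now on that $g\ge1$. For $\boldsymbol\Omega\subseteq\mathbb Z^{nd}$, let $\mathbf H_{\boldsymbol\Omega}$ be the restriction of $\mathbf H^{(n)}$ to $\ell_2(\boldsymbol\Omega)$. For $\Lambda\subseteq\mathbb Z^d$ we abbreviate $\mathbf H_{\Lambda^n}$ to $\mathbf H_\Lambda$, and denote its correlator by $Q_\Lambda$. The following property is propagated from scale to scale.

**Definition 1.1.** Property $(\mathbf{DS}.L,\mu)$ means the following. Let $n\le N$, $\Lambda_0\subseteq\mathbb Z^d$ and $\mathbf x,\mathbf y\in\Lambda_0^n$, with $d_H(\mathbf x,\mathbf y)\ge L$. Put
$$\Lambda=\{u\in\Lambda_0:\ \mathrm{dist}(u,\Pi\mathbf x\cup\Pi\mathbf y)\le3L\}.$$
Then, on an event of probability at least $1-\exp(-L^{1/5})$, every solution of $\mathbf H_{\Lambda_0}\psi=E\psi$, with any $E\in\mathbb R$, obeys
$$
|\psi(\mathbf x)\psi(\mathbf y)|\le e^{-\mu L}\,|\Lambda|^{-n}\sum_{\mathbf z\in\Lambda^n}|\psi(\mathbf z)|^2.\tag{1.5}
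$$

If $\mathbf H_{\Lambda_0}$ has an orthonormal eigenbasis, we may sum (1.5) over it. On the same event this gives
$$
Q_{\Lambda_0}(\mathbf x,\mathbf y)\le e^{-\mu L}.\tag{1.6}
$$

**Theorem 1.2.** *With a suitable choice of $c$ and $g_0$, condition (1.4) implies $(\mathbf{DS}.L,m)$ for all integers $L\ge L_0$.*

Theorem 1.1 is deduced from Theorem 1.2 in Appendix B.

The proof of Theorem 1.2 has two main parts. The first is an MSA that treats all $n\le N$ together. It replaces boxes by layers defined through the position of the outermost particle. Every configuration in a layer has a particle in a region that the lower layers do not see, so layers can be examined one after another. A weighted maximum principle (Section 5) takes the place of the induction on $N$.

The second part is the initial estimate (Section 4). The MSA needs a layer to suppress solutions by a factor $L^{-\mathrm{const}\,N}$ at scales $L$ polynomial in $N$. A normal form supplies the factor $e^{-\mathrm{const}(\ln g)^2}$. Comparing the two gives (1.4).

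Several ingredients come from earlier work. The counting of resonances follows [FS83] and [DK89]. The eigenvalue concentration bound is from [St00], and was applied to multi-particle systems in [CS09]. The factorisation of Green's functions for non-interacting groups appears in [CS09] and [AW09], and the Hausdorff distance in [AW09]. The normal form is a Schrieffer–Wolff expansion. It was used in [DHMP23] to construct quantities in disordered chains that are almost conserved up to times $\exp(c(\ln g)^{2-\epsilon})$.

## 2. The $N$-particle MSA scheme

An integer $L$ is called *admissible* if $L\ge L_*$ and $N\le L^{1/100}$. Here $L_*$ is a large constant depending only on $d,r_0,A,C_V$. Elementary inequalities between powers of $L$ are understood to hold by the choice of $L_*$. Put
$$
\mathcal D=L^{2dN},\qquad \delta=\mathcal D^{-6/A}.\tag{2.1}
$$
For admissible $L$ we have $2^N\le\mathcal D\le\exp(L^{1/50})$.

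**Definition 2.1.** A *frame of order $L$* consists of a number $n\le N$, a set $\Lambda\subset\mathbb Z^d$ with $|\Lambda|\le L^{2d}$, and a function $\rho:\mathbb Z^d\to\mathbb Z$ with $|\rho(u)-\rho(v)|\le\|u-v\|$. The *height* of a configuration is
$$R(\mathbf x)=\max_j\rho(x_j).$$
For integers $r$ and $W\ge1$, the *layer* with centre $r$ and half-width $W$, and its *band*, are
$$
\boldsymbol\Omega(r,W)=\{\mathbf x\in\Lambda^n:|R(\mathbf x)-r|<W\},\qquad B(r,W)=\{u\in\Lambda:|\rho(u)-r|\le W\}.
$$

Note that $|\Lambda^n|\le\mathcal D$ and $|R(\mathbf x)-R(\mathbf y)|\le d_H(\mathbf x,\mathbf y)$. In particular, a jump changes the height by at most one. For a function $\psi$ on $\Lambda^n$, put
$$\psi^*(r)=\max\{|\psi(\mathbf x)|:R(\mathbf x)=r\},$$
with $\max\emptyset=0$.

**Definition 2.2.** The layer $\boldsymbol\Omega(r,W)$ is *$(E,\mu)$-non-singular* ($(E,\mu)$-NS) if every $\psi:\Lambda^n\to\mathbb C$ with $(\mathbf H_\Lambda-E)\psi=0$ on $\boldsymbol\Omega(r,W)$ satisfies
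$$
\psi^*(r)\le e^{-\mu W}\max_{|r'-r|\le W}\psi^*(r').\tag{2.2}
$$
Otherwise it is *$(E,\mu)$-singular*.

We use Stollmann's lemma [St00] in the following form. Let $F:\mathbb R^p\to\mathbb R$ be non-decreasing in each variable, with $F(v+t(1,\dots,1))\ge F(v)+t$ for $t>0$. If $v_1,\dots,v_p$ are IID and $I$ is an open interval, then
$$\mathbb P\{F(v)\in I\}\le p\,\sup_a\mathbb P\{v_1\in[a,a+|I|]\}.$$

**Lemma 2.1** (Wegner–Stollmann bound). *In a frame of order $L$, let $\boldsymbol\Omega\subseteq\boldsymbol\Omega(r,W)$. Then $\mathbf H_{\boldsymbol\Omega}$ depends only on the $V(u)$ with $\rho(u)<r+W$. For any fixed values of $V$ outside $B(r,W)$, any $E\in\mathbb R$ and any $0<\epsilon\le1/2$,*
$$
\mathbb P\{\mathrm{dist}(E,\mathrm{spec}\,\mathbf H_{\boldsymbol\Omega})<\epsilon\}\le2C_V\mathcal D^2\epsilon^A.
$$

*Proof.* The first claim is clear. Every configuration in $\boldsymbol\Omega$ has a particle in the band. Since $g\ge1$, the min-max principle shows that each ordered eigenvalue, as a function of the band variables, satisfies the hypothesis of Stollmann's lemma. There are at most $\mathcal D$ eigenvalues and at most $\mathcal D$ variables. ∎

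**Definition 2.3.** Property $(\mathbf{NS}.L,\mu)$ means that there is an integer $W\in[1,L^{1/4}]$ such that, for every frame of order $L$ and every $r\in\mathbb Z$, one can find

- an event $\mathcal A_r$, determined by $V$ on $B(r,W)$, with $\mathbb P(\mathcal A_r)\ge1-L^{-3}$, and
- a non-random family of at most $2^N$ subsets $\boldsymbol\Omega\subseteq\boldsymbol\Omega(r,W)$,

with the following property. Let $\Sigma_r$ be the union of the spectra of the corresponding operators $\mathbf H_{\boldsymbol\Omega}$. Then on $\mathcal A_r$ the layer $\boldsymbol\Omega(r,W)$ is $(E,\mu)$-NS for all $E$ with $\mathrm{dist}(E,\Sigma_r)\ge\delta$.

The scheme consists of three statements, proved in Sections 3, 4 and 5 respectively.

**Theorem 2.1.** *If $L$ is admissible and $\mu\ge1$, then $(\mathbf{NS}.L,\mu)$ implies $(\mathbf{DS}.L,\mu(1-20L^{-1/4}))$.*

**Theorem 2.2** (initial step). *With a suitable choice of $c$ and $g_0$, condition (1.4) implies $(\mathbf{NS}.L,3m)$ for all integers $L\in[L_0,L_0^8]$.*

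**Theorem 2.3** (inductive step). *Let $L$ be admissible and $\mu\ge1$. If $(\mathbf{DS}.t,\mu)$ holds for all integers $t\in[L^{1/8},L^{1/4}]$, then $(\mathbf{NS}.L,\mu(1-2L^{-1/20}))$ holds.*

*Proof of Theorem 1.2.* For large $g_0$ we have $m\ge2$, $L_0\ge L_*$ and $N\le(\ln g)^2=L_0^{1/100}$. So every integer $L\ge L_0$ is admissible. We prove $(\mathbf{DS}.L,m_L)$ by induction on $L$, with $m_L=m(1+L^{-1/20})$.

For $L\le L_0^8$, Theorems 2.2 and 2.1 give $(\mathbf{DS}.L,2m)$, which suffices. Let $L>L_0^8$. Every $t\in[L^{1/8},L^{1/4}]$ satisfies $L_0\le t<L$ and $m_t\ge\mu:=m(1+L^{-1/80})$. Theorems 2.3 and 2.1 therefore give $(\mathbf{DS}.L,\mu(1-3L^{-1/20}))$. Finally, $\mu(1-3L^{-1/20})\ge m_L$. ∎

## 3. From layers to pairs of configurations

In this section we prove Theorem 2.1. Let $n,\Lambda_0,\mathbf x,\mathbf y,\Lambda$ be as in Definition 1.1. Exchanging $\mathbf x$ and $\mathbf y$ if necessary, we may assume that some particle of $\mathbf y$ is at distance at least $L$ from $\Pi\mathbf x$. Put
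$$
\rho(u)=\min\{\mathrm{dist}(u,\Pi\mathbf x),\ L+\mathrm{dist}(u,\Pi\mathbf y)\}.
$$
Since $|\Lambda|\le2N(6L+1)^d\le L^{2d}$, the triple $(n,\Lambda,\rho)$ is a frame of order $L$. In this frame
$$R\ge0,\qquad R(\mathbf x)=0,\qquad R(\mathbf y)=L.$$
The set $\Lambda$ contains all $u\in\Lambda_0$ with $\rho(u)\le3L$. Hence a solution of $\mathbf H_{\Lambda_0}\psi=E\psi$, restricted to $\Lambda^n$, satisfies $(\mathbf H_\Lambda-E)\psi=0$ on $\{R<3L\}$.

Let $W$ be the half-width provided by $(\mathbf{NS}.L,\mu)$, and set
$$
J=\lceil L^{1/4}\rceil,\qquad W'=\lceil L^{3/4}\rceil,\qquad\eta=\exp(-L^{1/4}).
$$
An integer $r$ is called *$E$-bad* if $\boldsymbol\Omega(r,W)$ is $(E,\mu)$-singular. It is called *$E$-resonant* if $\mathrm{dist}(E,\mathrm{spec}\,\mathbf H_{\boldsymbol\Omega(r,s)})<\eta$ for some integer $s\in[1,W']$.

**Lemma 3.1.** *With probability at least $1-\exp(-L^{1/5})$, the following hold for all $E\in\mathbb R$.*

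(i) *The $E$-bad points of $[-L,3L]$ are covered by at most $J$ intervals of length $4W$.*

(ii) *Any two $E$-resonant points of $[0,2L]$ are at distance at most $2W'$.*

*Proof.* Suppose (i) fails for some $E$. By considering a maximal separated set, we find $E$-bad points $r_1<\dots<r_J$ in $[-L,3L]$ with $r_{i+1}-r_i>2W$. For each $i$, either $\mathcal A_{r_i}$ fails (first type), or $\mathrm{dist}(E,\Sigma_{r_i})<\delta$ (second type).

Fix the points and their types. If the second type occurs, let $i_0$ be its first index. Fix also the label of an eigenvalue $\lambda\in\Sigma_{r_{i_0}}$ with $|\lambda-E|<\delta$; there are at most $2^N\mathcal D\le\mathcal D^2$ labels. Every later index of the second type satisfies $\mathrm{dist}(\lambda,\Sigma_{r_i})<2\delta$. This condition no longer involves $E$.

Now reveal the potential in order of increasing $\rho$. The event attached to an index $i\ne i_0$ is determined by $V$ on $\{\rho\le r_i+W\}$. Given $V$ on $\{\rho<r_i-W\}$, its conditional probability is at most $L^{-3}$. For the first type this is part of Definition 2.3. For the second type, $\lambda$ has already been determined, and Lemma 2.1 gives the bound
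$$2^N\cdot2C_V\mathcal D^2(2\delta)^A\le4C_V\mathcal D^{-3}\le L^{-3}.$$
Therefore (i) fails with probability at most
$$
(4L+1)^J\,2^J\,\mathcal D^2L^{-3(J-1)}\le\mathcal D^2L^3e^{-J}\le\tfrac12\exp(-L^{1/5}).
$$

If (ii) fails, there are $r,r'\in[0,2L]$ with $r'-r>2W'$, and $s,s'\le W'$, such that the spectra of $\mathbf H_{\boldsymbol\Omega(r,s)}$ and $\mathbf H_{\boldsymbol\Omega(r',s')}$ are at distance less than $2\eta$. The first operator does not depend on $V$ in $B(r',s')$. By Lemma 2.1, the probability is at most
$$L^4\cdot\mathcal D\cdot2C_V\mathcal D^2(2\eta)^A\le\tfrac12\exp(-L^{1/5}).\qquad∎$$

The next lemma is deterministic. Its proof is given in Appendix A.

**Lemma 3.2.** *Suppose that $r$ is not $E$-resonant, and that the $E$-bad points of $[r-W',r+W']$ are covered by at most $J$ intervals of length $4W$. Then $\boldsymbol\Omega(r,W')$ is $(E,\mu_1)$-NS, with $\mu_1=\mu(1-14L^{-1/4})$.*

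*Proof of Theorem 2.1.* Work on the event of Lemma 3.1. Let $\mathbf H_{\Lambda_0}\psi=E\psi$ and $M=\max_{\Lambda^n}|\psi|$. Choose $\hat r\in[0,2L]$ such that all $E$-resonant points of $[0,2L]$ lie within $2W'$ of $\hat r$. By Lemma 3.2,
$$
\psi^*(r)\le e^{-\mu_1W'}\max_{|r'-r|\le W'}\psi^*(r')\qquad\text{if } r\le2L\ \text{ and }\ |r-\hat r|>2W'.
$$
For $r<0$ this is trivial, because then $\psi^*(r)=0$.

Starting from $r\in[0,2L]$, the inequality can be iterated at least $(\min\{|r-\hat r|,\,2L-r\}-2W')/W'$ times. Taking $r=0$ and $r=L$, we obtain
$$
|\psi(\mathbf x)|\le Me^{-\mu_1(\hat r-2W')},\qquad|\psi(\mathbf y)|\le Me^{-\mu_1(|L-\hat r|-2W')}.
$$
Hence $|\psi(\mathbf x)\psi(\mathbf y)|\le M^2e^{-\mu_1(L-4W')}$. It remains to observe that
$$M^2\le\mathcal D\,|\Lambda|^{-n}\sum_{\Lambda^n}|\psi|^2,\qquad \mu_1(L-4W')-\ln\mathcal D\ge\mu L(1-20L^{-1/4}).\qquad∎$$

## 4. The initial step: almost conserved cut-offs

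In this section we prove Theorem 2.2. We assume $N\le(\ln g)^2$ and $L_0\le L\le L_0^8$, and take $g$ large. Put
$$
C_0=64(2r_0+1)^{2d},\qquad c_1=\frac{A}{16\ln C_0},\qquad k=\lfloor c_1\ln g\rfloor,\qquad W=(2k+2)r_0+1.
$$
Then $W\le5kr_0\le L^{1/4}$ and $C_0^k\le g^{A/16}$. Fix a frame of order $L$ and an integer $r$, and write $B=B(r,W)$. Since $L$ is at most a power of $\ln g$, we have $|\Lambda|\le g^{A/16}$.

**Lemma 4.1.** *There is an event $\mathcal A_r$, determined by $V$ on $B$ and of probability at least $1-L^{-3}$, on which there exists an operator $\widehat\Theta$ in $\ell_2(\Lambda^n)$ such that:*

(i) *$\widehat\Theta=\mathbf 1_{|R-r|\le W-2}\,\widehat\Theta\,\mathbf 1_{|R-r|\le W-2}$;*

(ii) *$(\widehat\Theta\psi)(\mathbf x)=\psi(\mathbf x)$ whenever $R(\mathbf x)=r$;*

(iii) *$\|[\mathbf H_\Lambda,\widehat\Theta]\|\le4g^{-(k-1)/8}$.*

*Proof.* **(1) Local operators.** Let $e^j_{uv}$ be the matrix unit $|u\rangle\langle v|$ acting on particle $j$, and let $\mathsf n_u=\sum_je^j_{uu}$ be the occupation number of $u$. For $Z\subseteq\Lambda$, let $\mathfrak A(Z)$ be the algebra generated by the $e^j_{uv}$ with $u,v\in Z$ and $1\le j\le n$. Its elements move particles only within $Z$. Algebras of disjoint sets commute: generators acting on different particles commute, and for the same particle both products vanish.

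A *cell* is a set $\{u,v\}\subseteq\Lambda$ with $\|u-v\|\le r_0$; we allow $u=v$. The kinetic term and the interaction form a sum of operators $K_e\in\mathfrak A(e)$ over cells $e$. Thus
$$
\mathbf H_\Lambda=\mathbf V+K+K',\qquad\mathbf V=g\sum_uV(u)\mathsf n_u,\qquad K=\sum_{e\subseteq B}K_e,\qquad K'=\sum_{e\not\subseteq B}K_e.
$$
We have $\|K\|\le2dN+N^2\sup|\Phi|\le g^{1/8}$.

An operator $X$ has *frequency* $\nu\in\mathbb Z^\Lambda$ if $[\mathsf n_u,X]=\nu_uX$ for all $u$. In that case $[\mathbf V,X]=g\langle V,\nu\rangle X$, where $\langle V,\nu\rangle=\sum_u V(u)\nu_u$. Every operator $X$ is the sum of its components $X_{(\nu)}$ of definite frequency. These are the Fourier coefficients of $\theta\mapsto e^{i\langle\theta,\mathsf n\rangle}Xe^{-i\langle\theta,\mathsf n\rangle}$, so $\|X_{(\nu)}\|\le\|X\|$.

A *$j$-cluster* is a union of at most $j$ cells contained in $B$ whose intersection graph is connected. Its diameter is at most $jr_0$. Let $\mathfrak g_j$ be the linear span of the operators that belong to $\mathfrak A(Z)$ for some $j$-cluster $Z$ and have a frequency $\nu$ with $|\nu|_1\le2j$. Such a $\nu$ is supported in $Z$. We have $K\in\mathfrak g_1$. Also
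$$[\mathfrak g_i,\mathfrak g_j]\subseteq\mathfrak g_{i+j},$$
since frequencies add and operators on disjoint clusters commute.

**(2) Small denominators.** Let $\mathcal M$ be the set of non-zero $\nu$ with $|\nu|_1\le2k$ that are supported in a $k$-cluster. A $k$-cluster has at most $2k$ points, and it is the range of a walk with $2k$ steps of length at most $r_0$. So there are at most $|\Lambda|(2r_0+1)^{2dk}$ clusters. Each supports at most $2^{2k}\binom{4k}{2k}\le64^k$ such vectors. Hence
$$|\mathcal M|\le|\Lambda|C_0^k\le g^{A/8}.$$
Define
$$
\mathcal A_r=\{|\langle V,\nu\rangle|\ge g^{-1/4}\ \text{ for all }\nu\in\mathcal M\}.
$$
For each $\nu$, apply (1.2) to one variable $V(u)$ with $\nu_u\ne0$. This gives $\mathbb P(\mathcal A_r^{\rm c})\le2C_Vg^{-A/8}\le L^{-3}$.

On $\mathcal A_r$, for $X\in\mathfrak g_j$ with $j\le k$, put
$$\mathcal IX=\sum_{\nu\ne0}\frac{X_{(\nu)}}{g\langle V,\nu\rangle}.$$
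Then
$$
\mathcal IX\in\mathfrak g_j,\qquad[\mathbf V,\mathcal IX]=X-X_{(0)},\qquad\|\mathcal IX\|\le|\mathcal M|g^{-3/4}\|X\|\le g^{-1/2}\|X\|.\tag{4.1}
$$

**(3) The normal form.** We work with operator polynomials $X=\sum_{i=0}^k\xi^iX_i$, modulo $\xi^{k+1}$. The norm $\|X\|_*=\sum_ig^{i/8}\|X_i\|$ is submultiplicative. If $S$ has no constant term, then $e^{\mathrm{ad}S}$ is an automorphism of this algebra, of norm at most $e^{2\|S\|_*}$.

Starting from $Y^{(0)}=\xi K$, define for $j=1,\dots,k$
$$
S_j=\xi^j\,\mathcal IY^{(j-1)}_j,\qquad\mathbf V+Y^{(j)}=e^{\mathrm{ad}S_j}\big(\mathbf V+Y^{(j-1)}\big).
$$
We claim that:

- $Y^{(j)}$ has no constant term, and $Y^{(j)}_i\in\mathfrak g_i$ for $1\le i\le k$;
- $Y^{(j)}_i$ has frequency zero for $i\le j$;
- $\|Y^{(j)}\|_*\le4^jg^{1/4}$.

This holds for $j=0$. Assume it for $j-1$. By (4.1), $F_j:=[\mathbf V,S_j]$ equals $\xi^j$ times the part of $Y^{(j-1)}_j$ of non-zero frequency. Also,
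$$
Y^{(j)}=e^{\mathrm{ad}S_j}Y^{(j-1)}-\sum_{l\ge0}\frac{(\mathrm{ad}S_j)^lF_j}{(l+1)!}.
$$
All commutators here have degree greater than $j$ and respect the spaces $\mathfrak g_i$. This proves the first two claims.

For the third, note that $\|F_j\|_*\le2\|Y^{(j-1)}\|_*$. Since $4^k\le g^{1/16}$,
$$
\|S_j\|_*\le g^{-1/2}\,4^kg^{1/4}\le g^{-1/8}.
$$
Thus $\|Y^{(j)}\|_*\le3\exp(2g^{-1/8})\|Y^{(j-1)}\|_*\le4\|Y^{(j-1)}\|_*$, as required.

Let $w=(k+1)r_0$, and let $\Theta_0$ be multiplication by the indicator of $\{|R-r|\le w\}$. It is a function of the $\mathsf n_u$, so it commutes with $\mathbf V+Y^{(k)}$. Consequently
$$
\sum_{j=0}^k\xi^j\Theta_j:=e^{-\mathrm{ad}S_1}\cdots e^{-\mathrm{ad}S_k}\,\Theta_0
$$
commutes with $\mathbf V+\xi K$ modulo $\xi^{k+1}$. Its norm is at most $\exp(2kg^{-1/8})\le2$. In other words,
$$[\mathbf V,\Theta_0]=0,\qquad[\mathbf V,\Theta_j]+[K,\Theta_{j-1}]=0\quad(1\le j\le k),\qquad\|\Theta_k\|\le2g^{-k/8}.$$
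For $\widehat\Theta=\sum_{j=0}^k\Theta_j$ we obtain
$$
\|[\mathbf V+K,\widehat\Theta]\|=\|[K,\Theta_k]\|\le4g^{-(k-1)/8}.\tag{4.2}
$$

**(4) Supports.** The two levels $\gamma_\pm=r\pm(w+\frac12)$ of $\rho$ divide $\Lambda$ into three zones. The operator $\Theta_0$ is a function of the numbers of particles in these zones. It therefore commutes with $\mathfrak A(Z)$ whenever $Z$ lies in a single zone.

For $j\ge1$, $\Theta_j$ is a linear combination of commutators
$$
[X_p,[\dots,[X_1,\Theta_0]\dots]],\qquad X_i\in\mathfrak A(Z_i),\tag{4.3}
$$
where $Z_i$ is a $j_i$-cluster and $j_1+\dots+j_p=j$. If (4.3) is non-zero, each $Z_i$ either meets two zones or meets one of $Z_1,\dots,Z_{i-1}$. By induction on $i$, the values of $\rho$ on $Z_i$ are then within $(j_1+\dots+j_i)r_0\le kr_0$ of $\{\gamma_-,\gamma_+\}$. These values therefore lie in $I_-\cup I_+$, where
$$
I_+=[\,r+r_0+1,\ r+(2k+1)r_0\,],\qquad I_-=[\,r-(2k+1)r_0,\ r-r_0-1\,].
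$$
The gap between the two intervals exceeds $r_0$. So each $Z_i$ lies in one of the two collars $\{\rho\in I_\pm\}$.

A cell not contained in $B$ lies in a single zone and misses both collars. Hence $K'$ commutes with $\widehat\Theta$, and (iii) follows from (4.2).

Finally, let $s\notin I_-\cup I_+$. Moving particles within one collar preserves the set $\{R=s\}$ and its complement. On $\{R=s\}$ the operator $\Theta_0$ is constant, so all commutators (4.3) vanish there. Thus, for $j\ge1$,
$$\Theta_j=\mathbf 1_{R\in I_-\cup I_+}\,\Theta_j\,\mathbf 1_{R\in I_-\cup I_+}.$$
This gives (ii). It also gives (i), since $(2k+1)r_0\le W-2$. ∎

*Proof of Theorem 2.2.* In Definition 2.3 take the event $\mathcal A_r$ of Lemma 4.1, and the family consisting of the single set $\boldsymbol\Omega=\boldsymbol\Omega(r,W)$. Suppose that $\mathrm{dist}(E,\mathrm{spec}\,\mathbf H_{\boldsymbol\Omega})\ge\delta$ and that $(\mathbf H_\Lambda-E)\psi=0$ on $\boldsymbol\Omega$.

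By (i), $\widehat\Theta(\mathbf H_\Lambda-E)\psi=0$ and $\widehat\Theta\psi$ is supported in $\boldsymbol\Omega$. Moreover, $[\mathbf H_\Lambda,\widehat\Theta]\psi$ involves only the values of $\psi$ in $\boldsymbol\Omega$. Hence
$$
(\mathbf H_{\boldsymbol\Omega}-E)\widehat\Theta\psi=\mathbf 1_{\boldsymbol\Omega}[\mathbf H_\Lambda,\widehat\Theta]\mathbf 1_{\boldsymbol\Omega}\psi.
$$
By (ii) and (iii),
$$
\psi^*(r)\le\|\widehat\Theta\psi\|_2\le4g^{-(k-1)/8}\,\delta^{-1}\mathcal D^{1/2}\max_{|r'-r|\le W}\psi^*(r').\tag{4.4}
$$

We now use the full strength of (1.4). Since $\ln L\le1600\ln\ln g$,
$$
\ln(\delta^{-1}\mathcal D^{1/2})\le C_1N\ln\ln g\le C_1c\,(\ln g)^2,\qquad C_1=3200\,d\,(\tfrac12+\tfrac6A).
$$
On the other hand, $\frac1{16}k\ln g\ge\frac1{32}c_1(\ln g)^2$. Choose $c=c_1/(64C_1)$. For large $g$, the factor in (4.4) is then at most
$$g^{-k/16}\le\exp\Big(-\frac{W\ln g}{80r_0}\Big)=e^{-3mW}.\qquad∎$$

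## 5. The inductive step: partially interactive domains

In this section we prove Theorem 2.3. Put
$$
W=\lfloor L^{1/4}\rfloor,\qquad\Delta=\lceil L^{3/16}\rceil,\qquad\ell=\lceil L^{1/8}\rceil,\qquad\theta=L^{-1/20}.
$$
For admissible $L$,
$$
2r_0\le\Delta,\qquad 6(N+1)\ell\le\theta\Delta,\qquad N\Delta+3(N+1)\ell\le\theta W,\qquad 2dN\mathcal D\,\delta^{-1}<e^{\ell}.\tag{5.1}
$$
Fix a frame of order $L$ and an integer $r$. Let $a=r-W$ and $b=r+W$. Near the bottom of the layer we place the levels
$$
h_i=a+(n+1-i)\Delta,\qquad i=1,\dots,n+1,
$$
so that $a=h_{n+1}<\dots<h_1<r$. For $1\le i\le n$, let
$$
\Lambda_i^+=\{u\in\Lambda:h_{i+1}+r_0<\rho(u)<b\},\qquad\Lambda_i^-=\{u\in\Lambda:\rho(u)\le h_{i+1}\}.
$$
For a non-empty $\mathcal J\subseteq\{1,\dots,n\}$ with $|\mathcal J|=i$, define
$$
\boldsymbol\Omega_{\mathcal J}=\{\mathbf z:\ z_j\in\Lambda_i^+\text{ for }j\in\mathcal J,\ \ z_j\in\Lambda_i^-\text{ for }j\notin\mathcal J\}\subseteq\boldsymbol\Omega(r,W).
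$$
These sets form the family required by Definition 2.3.

Let $\mathcal A_r$ be the event that, for all $i\le n$ and all $\mathbf p,\mathbf p'\in(\Lambda_i^+)^i$,
$$
Q_{\Lambda_i^+}(\mathbf p,\mathbf p')\le e^{-\mu(t-\ell)},\qquad t=\min\{d_H(\mathbf p,\mathbf p'),W\}.\tag{5.2}
$$
This event is determined by $V$ on $B(r,W)$. For $t<\ell$ the inequality is trivial. For $t\ge\ell$ we apply $(\mathbf{DS}.t,\mu)$ and (1.6). This yields
$$\mathbb P(\mathcal A_r^{\rm c})\le N\mathcal D^2\exp(-L^{1/40})\le L^{-3}.$$

For the rest of the section, assume that $\mathcal A_r$ occurs and that $\mathrm{dist}(E,\Sigma_r)\ge\delta$.

**Lemma 5.1.** *Let $\mathbf G_{\mathcal J}=(\mathbf H_{\boldsymbol\Omega_{\mathcal J}}-E)^{-1}$, and write $\mathbf x_{\mathcal J}=(x_j)_{j\in\mathcal J}$. For $\mathbf x,\mathbf z\in\boldsymbol\Omega_{\mathcal J}$,*
$$
|\mathbf G_{\mathcal J}(\mathbf x,\mathbf z)|\le\delta^{-1}e^{-\mu(t-\ell)},\qquad t=\min\{d_H(\mathbf x_{\mathcal J},\mathbf z_{\mathcal J}),W\}.
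$$

*Proof.* The sets $\Lambda_i^+$ and $\Lambda_i^-$ are more than $r_0$ apart, so
$$\mathbf H_{\boldsymbol\Omega_{\mathcal J}}=\mathbf H^{(i)}_{\Lambda_i^+}\otimes\mathbf I+\mathbf I\otimes\mathbf H^{(n-i)}_{\Lambda_i^-}.$$
The second term is absent if $i=n$. In terms of the spectral projections of the two factors,
$$
\mathbf G_{\mathcal J}(\mathbf x,\mathbf z)=\sum_{\lambda,\lambda'}\frac{P^+_\lambda(\mathbf x_{\mathcal J},\mathbf z_{\mathcal J})\,P^-_{\lambda'}(\mathbf x_{\mathcal J^{\rm c}},\mathbf z_{\mathcal J^{\rm c}})}{\lambda+\lambda'-E}.
$$
The denominators have modulus at least $\delta$. The sum of $|P^-_{\lambda'}|$ is at most one, and the sum of $|P^+_\lambda|$ equals $Q_{\Lambda_i^+}(\mathbf x_{\mathcal J},\mathbf z_{\mathcal J})$. Now use (5.2). ∎

Nothing has been assumed about the potential in $\Lambda_i^-$. A particle may therefore leave $\Lambda_i^-$ at no cost. But such an exit enlarges the upper group, and this can happen at most $N$ times in a row. We keep track of it by an index.

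For $\mathbf x$ with $a\le R(\mathbf x)\le b$, put $s_i(\mathbf x)=\#\{j:\rho(x_j)>h_i\}$ and
$$
\iota(\mathbf x)=\begin{cases}\max\big(\{0\}\cup\{1\le i\le n:\ s_i(\mathbf x)\ge i\}\big),&R(\mathbf x)<b,\\ n+1,&R(\mathbf x)=b.\end{cases}
$$

**Lemma 5.2.** *Let $h_1<R(\mathbf x)<b$, $i=\iota(\mathbf x)$ and $\mathcal J=\{j:\rho(x_j)>h_i\}$. Then $|\mathcal J|=i\ge1$ and $\mathbf x\in\boldsymbol\Omega_{\mathcal J}$.*

*Suppose further that $\mathbf z\in\boldsymbol\Omega_{\mathcal J}$, $\mathbf z'\in\Lambda^n\setminus\boldsymbol\Omega_{\mathcal J}$ and $\mathbf z'\sim\mathbf z$. Then $a\le R(\mathbf z')\le b$, and*
$$
\iota(\mathbf z')\ge i+1\qquad\text{or}\qquad d_H(\mathbf x_{\mathcal J},\mathbf z_{\mathcal J})\ge\Delta/2.\tag{5.3}
$$

*Proof.* Since $s_1(\mathbf x)\ge1$, we have $i\ge1$. Next, $s_{i+1}(\mathbf x)\le i$. This follows from the maximality of $i$ if $i<n$, and is trivial if $i=n$. As $i\le s_i(\mathbf x)\le s_{i+1}(\mathbf x)$, both numbers equal $i$. So exactly $i$ particles lie above $h_i$, and the others have $\rho\le h_{i+1}$. This proves the first claim.

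The bound on $R(\mathbf z')$ follows from $a<R(\mathbf z)<b$. The jump from $\mathbf z$ to $\mathbf z'$ is of one of three kinds.

(I) A particle $j\notin\mathcal J$ reaches the level $h_{i+1}+1$. Then $i<n$ and $s_{i+1}(\mathbf z')=i+1$, so $\iota(\mathbf z')\ge i+1$.

(II) A particle $j\in\mathcal J$ reaches the level $b$. Then $\iota(\mathbf z')=n+1\ge i+1$.

(III) A particle $j\in\mathcal J$ reaches the level $h_{i+1}+r_0$. Then $\rho(z_j)=h_{i+1}+r_0+1$, whereas $\rho\ge h_{i+1}+\Delta+1$ on $\Pi\mathbf x_{\mathcal J}$. Hence $d_H(\mathbf x_{\mathcal J},\mathbf z_{\mathcal J})\ge\Delta-r_0\ge\Delta/2$. ∎

*Proof of Theorem 2.3.* Let $(\mathbf H_\Lambda-E)\psi=0$ on $\boldsymbol\Omega(r,W)$. On the set $\{a\le R\le b\}$ define
$$
\varphi(\mathbf x)=\max\{0,\ \min\{R(\mathbf x)-h_1,\ b-R(\mathbf x)\}\},
$$
$$
F(\mathbf x)=|\psi(\mathbf x)|\exp\big((1-\theta)\mu\,\varphi(\mathbf x)+3\mu\ell\,\iota(\mathbf x)\big).
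$$
We may assume $\max F>0$. We claim that the maximum can be attained only where $\varphi=0$.

Suppose that it is attained at a point $\mathbf x$ with $\varphi(\mathbf x)>0$, and take $\mathcal J$ from Lemma 5.2. The equation for $\psi$ on $\boldsymbol\Omega_{\mathcal J}$ gives
$$
\psi(\mathbf x)=-\sum_{(\mathbf z,\mathbf z')}\mathbf G_{\mathcal J}(\mathbf x,\mathbf z)\,\psi(\mathbf z').
$$
The sum runs over the pairs described in Lemma 5.2, of which there are at most $2dN\mathcal D$.

Fix a pair, and let $t=\min\{d_H(\mathbf x_{\mathcal J},\mathbf z_{\mathcal J}),W\}$. The heights of $\mathbf x$ and $\mathbf z$ are attained by particles in $\mathcal J$. Also, $\varphi$ is a 1-Lipschitz function of the height with values in $[0,W]$. Therefore $\varphi(\mathbf x)-\varphi(\mathbf z')\le t+1$. By Lemma 5.1, this pair contributes to $F(\mathbf x)$ at most
$$
\delta^{-1}\exp\Big(\mu\big[\ell+1-\theta t+3\ell\,(\iota(\mathbf x)-\iota(\mathbf z'))\big]\Big)\,F(\mathbf z').
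$$
Under the first alternative in (5.3), the square bracket is at most $\ell+1-3\ell\le-\ell$. Under the second, it is at most $2\ell-\theta\Delta/2+3N\ell\le-\ell$, by (5.1). Since $\mu\ge1$, summing over the pairs gives
$$
F(\mathbf x)\le2dN\mathcal D\,\delta^{-1}e^{-\ell}\max F<\max F.
$$
This contradiction proves the claim.

It follows that
$$\max F\le e^{3\mu\ell(N+1)}\max_{|r'-r|\le W}\psi^*(r').$$
At height $r$ we have $\varphi=W-n\Delta$ and $\iota\ge0$. By (5.1),
$$(1-\theta)(W-N\Delta)-3\ell(N+1)\ge(1-2\theta)W.$$
So the layer $\boldsymbol\Omega(r,W)$ is $(E,\mu(1-2\theta))$-NS. ∎

## 6. Appendix A. Proof of Lemma 3.2

Let $(\mathbf H_\Lambda-E)\psi=0$ on $\boldsymbol\Omega(r,W')$. For $0\le s\le W'$ put
$$T(s)=\max_{|r'-r|\le s}\psi^*(r').$$
For $1\le s\le W'$, solve the equation on $\boldsymbol\Omega(r,s)$ in terms of the values at heights $r\pm s$. Since $r$ is not $E$-resonant,
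$$
T(s-1)\le\Gamma\max\{\psi^*(r-s),\psi^*(r+s)\},\qquad\Gamma=2dN\mathcal D\,\eta^{-1}\le\exp(2L^{1/4}).\tag{6.1}
$$
Let $q=\lceil3L^{1/4}/W\rceil$. Then $qW\le4L^{1/4}$ and $\Gamma e^{-\mu qW}<1$.

Call $s$ *clear* if $2qW\le s\le W'-W$ and no $r'$ with $s-2qW\le|r'-r|\le s$ is $E$-bad. We claim that
$$
T(s)\le e^{-\mu W}T(s+W)\qquad\text{for clear }s.\tag{6.2}
$$
We may assume $T(s)>0$. Let the maximum defining $T(s)$ be attained at $r^*$. If $r^*$ is not $E$-bad, then (6.2) follows from (2.2).

Suppose that $r^*$ is $E$-bad, so that $|r^*-r|<s-2qW$. Apply (2.2) $q$ times, starting from either of the points $r\pm(s-qW)$. All points reached satisfy $s-2qW\le|r'-r|\le s$, so each application is allowed. We get
$$\psi^*(r\pm(s-qW))\le e^{-\mu qW}T(s).$$
Then (6.1) yields
$$
T(s)=\psi^*(r^*)\le T(s-qW-1)\le\Gamma e^{-\mu qW}T(s)<T(s),
$$
which is impossible. This proves (6.2).

Consider the values $s=jW$ with $0\le j<\lfloor W'/W\rfloor$. At most $2q$ of them are smaller than $2qW$. Each of the covering intervals prevents at most $2q+5$ others from being clear. We use (6.2) at the clear values and the monotonicity of $T$ at the remaining ones. This gives
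$$
\psi^*(r)=T(0)\le\exp\big(-\mu\,[\,W'-W-(J+1)(2q+5)W\,]\big)\,T(W').
$$
Finally, $W+(J+1)(2q+5)W\le14L^{1/2}\le14L^{-1/4}W'$. ∎

## 7. Appendix B. Proof of Theorem 1.1

Let cubes $\Lambda_p$ increase to $\mathbb Z^d$. The operator $\mathbf H^{(N)}$ is a bounded perturbation of a multiplication operator, so the finitely supported functions form a core for it. Hence $\mathbf H_{\Lambda_p}\to\mathbf H^{(N)}$ in the strong resolvent sense.

The correlator is the total variation of a spectral measure, so the supremum defining it may be taken over continuous, compactly supported $f$. It follows that $Q\le\liminf_pQ_{\Lambda_p}$. By Theorem 1.2, (1.6) and Fatou's lemma,
$$
\mathbb E\,Q(\mathbf x,\mathbf y)\le e^{-mL}+\exp(-L^{1/5}),\qquad L=d_H(\mathbf x,\mathbf y)\ge L_0.
$$
For fixed $\mathbf x$, the number of $\mathbf y$ with $d_H(\mathbf x,\mathbf y)=L\ge L_0$ is at most
$$
\big(N(2L+1)^d\big)^N\le\exp(L^{1/50}).\tag{7.1}
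$$
Thus, almost surely, $\sum_{\mathbf y}Q(\mathbf x,\mathbf y)^2<\infty$ for all $\mathbf x$. Each orbit $\{e^{-it\mathbf H^{(N)}}\delta_{\mathbf x}:t\in\mathbb R\}$ is then precompact. By the RAGE theorem, the spectrum is pure point.

Now apply Theorem 1.2 with $\Lambda_0=\mathbb Z^d$. By (7.1) and the Borel–Cantelli lemma, the following holds almost surely. For each $\mathbf x$, inequality (1.5), with $L=d_H(\mathbf x,\mathbf y)$ and $\mu=m$, is valid for all but finitely many $\mathbf y$. Given a normalised eigenfunction $\Psi$, choose $\mathbf x$ with $\Psi(\mathbf x)\ne0$. Since $d_H(\mathbf x,\mathbf y)\ge\|\mathbf y\|-\|\mathbf x\|$,
$$
|\Psi(\mathbf y)|\le|\Psi(\mathbf x)|^{-1}e^{m\|\mathbf x\|}\,e^{-m\|\mathbf y\|}
$$
for all but finitely many $\mathbf y$. This proves (A).

Since $\mathbf H^{(N)}$ has an eigenbasis, (1.6) also applies with $\Lambda_0=\mathbb Z^d$. By (7.1), outside an event of probability at most
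$$\sum_{L'\ge L}\exp(L'^{1/50}-L'^{1/5})\le\exp(-L^{1/6}),$$
the sum in (B) is at most $\sum_{L'\ge L}\exp(L'^{1/50}-2mL')\le e^{-mL}$. This proves (B).

For the last assertion, let $N\ge2$ and $\ln|g|\ge C\sqrt{N\ln N}$, with $C$ large. The function $s^2/\ln s$ is increasing for $s\ge2$. Hence
$$
\frac{(\ln|g|)^2}{\ln\ln|g|}\ge\frac{C^2N\ln N}{\ln C+\ln N}\ge\frac{C^2}{1+2\ln C}\,N.
$$
So (1.4) holds once $C$ is large enough. ∎
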